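# Concurrent Kleene Algebra for Unboundedly Many Threads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend partially observable concurrent Kleene algebra (POCKA) with the parallel star, which starts any number of copies of a program. Programs made of assignments and observations obey the copycat law $e\le e\parallel e$. With this law and one companion axiom, we prove that concurrent Kleene algebra with parallel star is complete for a pomset model, and decidable. Under sequential consistency, we show that every program, however deeply its parallel stars are nested, is contextually equivalent to a program of quadratic size that has none. This yields a finite and complete axiomatisation of contextual refinement, in which every passing litmus test is derivable, and shows that refinement is EXPSPACE-complete.

## 1 Introduction

Kleene algebra (KA) is useful in program verification because its axioms are complete [18] and its equational theory is decidable. Concurrent Kleene algebra (CKA) [13] adds a parallel composition, tied to sequential composition by the *exchange law*. It also adds a *parallel star* $e^\dagger$, which runs any number of copies of $e$ side by side.

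Completeness and decidability have been proved with the parallel star but without the exchange law [21], and with the exchange law but without the parallel star [3, 16, 21]. The extensions of CKA with observations [15] and with variables, the latter called POCKA [26], rest on the second result. They therefore describe only programs with a bounded number of threads. Recent work still records that it is unclear how to extend the underlying construction to unbounded parallelism [23].

This restriction excludes protocols that are meant for any number of participants. Consider the store buffering threads $\mathsf{T0}=(x\leftarrow1)\cdot(r_0\leftarrow y)$ and $\mathsf{T1}=(y\leftarrow1)\cdot(r_1\leftarrow x)$. Writing ${!e}=e\parallel e^\dagger$ for "one or more copies of $e$", we obtain the replicated litmus test

$$\mathsf{sb}=(r_0=0\wedge r_1=0)\cdot({!\mathsf{T0}}\parallel{!\mathsf{T1}})\cdot\overline{(r_0=1\vee r_1=1)}.$$

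An algebra of such programs should derive that $\mathsf{sb}$ has no sequentially consistent run. More generally, it should tell us exactly when one program may replace another in every context. The axioms of POCKA do not achieve this even for two threads: Wagemaker et al. [26] settle the two-thread test by a semantic argument.

There are real obstacles. The interleavings of $(a\cdot b)^\dagger$ form a Dyck language, and language equivalence is undecidable for expressions with iterated shuffle [12]. The usual proof method, which finds a term denoting all sequentialisations of a given term, already fails for $a^\dagger$, since terms denote pomsets of bounded nesting depth [21].

The way past these obstacles is a property of POCKA's primitives. Executing an assignment or an observation twice in a row has the same effect as executing it once. A second copy of a thread can therefore shadow the first without being noticed. This is the *copycat* argument of parameterised verification [6], and its algebraic form is $e\le e\parallel e$. From it we obtain the following results.

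- **Completeness and decidability.** CKA with parallel star, the copycat law and one companion axiom (Section 3) is complete for a natural pomset model, and it is decidable. The same holds for the corresponding extension of POCKA (Section 4). The companion axiom follows from the copycat law in the quantale models with which CKA was introduced.
- **Elimination of replication.** Under sequential consistency, every program is contextually equivalent to a program of quadratic size without parallel star. Replication may be nested arbitrarily with loops, forks and joins (Theorem 5.4).
- **A complete algebra for sequential consistency.** Finitely many axioms, over a signature with auxiliary operators, derive exactly the valid contextual refinements between programs (Theorem 5.7).
- **Litmus tests.** Every passing litmus test is derivable. Deciding whether a test passes is PSPACE-complete, and contextual refinement is EXPSPACE-complete (Section 6).

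Proofs not given in the main text are in the appendices.

## 2 Preliminaries

Fix a finite alphabet $\Sigma$. A *pomset* is a finite partial order whose *events* are labelled by $\Sigma$, taken up to isomorphism [9]. The pomset $U\parallel V$ is the disjoint union of $U$ and $V$. The pomset $U\cdot V$ additionally places every event of $U$ below every event of $V$. We use $\circ$ for either operation.

The set $\mathsf{SP}$ of *series-parallel* pomsets is generated by these operations from the empty pomset $1$ and the letters. It is closed under restriction to a subset of events. All our pomsets are series-parallel, and *words* are the totally ordered ones.

**Concurrent Kleene algebra: syntax and semantics.** Terms are given by

$$e,f::=0\mid1\mid a\in\Sigma\mid e+f\mid e\cdot f\mid e\parallel f\mid e^*\mid e^\dagger .$$

We often omit $\cdot$, which binds more tightly than $\parallel$. We write $|e|$ for the size of $e$ and put ${!e}=e\parallel e^\dagger$. The language $[\![e]\!]\subseteq\mathsf{SP}$ is defined as usual: $+$ is union, the products act pointwise, and $*$ and $\dagger$ are the unions of all sequential and all parallel powers, respectively. A term is *nullable* if $1\in[\![e]\!]$.

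The *CKA axioms* state that $(+,\cdot,{}^*,0,1)$ is a Kleene algebra in the sense of [18], that $(+,\parallel,{}^\dagger,0,1)$ is a commutative Kleene algebra, and that the exchange law holds:

$$(e\parallel f)\cdot(g\parallel h)\le eg\parallel fh .$$

In particular, $ef\le e\parallel f$.

A *concurrent quantale* is a complete lattice with two monoid operations $\cdot$ and $\parallel$ that share their unit, distribute over arbitrary joins, and satisfy the exchange law, with $\parallel$ commutative. Reading the stars as joins of powers, it satisfies the CKA axioms.

**Automata in a Kleene algebra.** Assign an element $x_c$ of a Kleene algebra to each letter $c$ of a finite alphabet. A *solution* of a nondeterministic finite automaton is a family $(y_q)$, indexed by its states, such that $1\le y_q$ for every final state $q$, and $x_c\,y_{q'}\le y_q$ for every transition $q\xrightarrow{c}q'$.

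**Lemma 2.1** (Kozen [18]). *Inclusion between the languages of two regular expressions implies the corresponding inequality between their values. Every automaton has a least solution, whose component at $q$ is the value of any regular expression for the language accepted from $q$.*

**POCKA.** We recall what we need from [26]. Fix finite nonempty sets $\mathrm{Var}$ and $\mathrm{Val}$, and let $\mathsf{State}$ be the set of partial functions from $\mathrm{Var}$ to $\mathrm{Val}$. The set $\mathsf{Act}$ consists of the assignments $v\leftarrow n$ and $v\leftarrow v'$.

*Observations* $p\in\mathcal O$ are built from $v=n$, $\top$ and $\bot$ using $\wedge$, $\vee$ and the pseudocomplement $\overline p$. Each denotes a set $[\![p]\!]_{\mathsf{OA}}$ of states that is closed under extending the domain. The lattice operations act on sets as usual, and $\overline p$ holds in the states none of whose extensions satisfies $p$. For a state $\alpha$, the observation $\pi_\alpha=\bigwedge_{\alpha(v)=n}(v=n)$ denotes the extensions of $\alpha$.

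The *observation algebra axioms* of [26] equate exactly the observations with the same denotation. The *interface axioms* are

$$p\wedge q\le pq,\qquad p\vee q=p+q,\qquad\bot=0,\qquad\top c\le c,\qquad c\top\le c\qquad(c\in\mathsf{Act}\cup\mathcal O).$$

## 3 Concurrent Kleene Algebra with Replication

We first work over uninterpreted letters. To accommodate observations later, we fix a set $K\subseteq\Sigma$ of *contractible* letters. The case $K=\emptyset$ is the purely algebraic one.

### 3.1 Replication: axiomatisation and semantics

Let $\equiv$ be the least congruence on terms that satisfies Table 1. We write $e\leqq f$ for $e+f\equiv f$.

| Name | Axiom |
|---|---|
| (CKA) | the CKA axioms, including those for $\dagger$ |
| (Copy) | $e\leqq e\parallel e$ |
| (Rep) | ${!e}\cdot{!f}\leqq{!(e\cdot f)}$ |
| (Contr) | $a\leqq a\cdot a$, for $a\in K$ |

*Table 1. Axioms of CKA with replication.*

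In the intended models, (Rep) is not an additional assumption.

**Lemma 3.1.** *In a concurrent quantale, $x\le x\parallel x$ and $y\le y\parallel y$ imply ${!x}\cdot{!y}\le{!(xy)}$.*

*Proof.* The positive parallel powers $x^{(i)}$ and $y^{(j)}$ form increasing chains. For $k=\max(i,j)$, the exchange law gives $x^{(i)}y^{(j)}\le x^{(k)}y^{(k)}\le(xy)^{(k)}$. Now take joins. ∎

**Lemma 3.2.** *The following hold for all terms.*

1. $e\leqq{!e}$, $\ e^\dagger\equiv1+{!e}$, *and* ${!e}\parallel{!e}\equiv{!e}$.
2. ${!e}\circ{!f}\leqq{!(e\circ f)}$ *for both products.*
3. $ee^*\leqq{!e}$.

*Proof.* Item 1 follows from the KA axioms for $\dagger$ and from (Copy).

For $\cdot$, item 2 is (Rep). For $\parallel$, put $z={!(e\parallel f)}$. Applying (Copy) to $f$ gives $z\leqq f\parallel z$, so $e\parallel z\leqq e\parallel f\parallel z\leqq z$. Symmetrically, $f\parallel z\leqq z$. The induction axiom now yields ${!e}\parallel{!f}\leqq e^\dagger\parallel f^\dagger\parallel z\leqq z$.

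For item 3, we have $e\cdot{!e}\leqq e\parallel{!e}\leqq{!e}$. Hence $ee^*\equiv e^*e\leqq e^*\cdot{!e}\leqq{!e}$. ∎

The model of CKA is closed under adding order to a pomset. Our model also allows events to be merged.

**Definition 3.3** (Folding). A *folding* from $V$ to $U$ is a surjective, monotone, label-preserving map $h$ on events such that, whenever $x<y$ and $h(x)=h(y)$, their common label lies in $K$. We write $U\preceq V$ if such a map exists. The *closure* of a language $L$ is

$$L{\downarrow}=\{U\in\mathsf{SP}\mid U\preceq V\text{ for some }V\in L\}.$$

Bijective foldings give Gischer's subsumption order [9]. On words, and for $K=\emptyset$, closure turns parallel composition into the infiltration product [4], a shuffle in which the two sides may share positions.

**Example 3.4.** Let $K=\emptyset$ and $a\ne b$. A nonempty word over $\{a,b\}$ lies in $[\![{!(ab)}]\!]{\downarrow}$ exactly when every $a$ has a later $b$ and every $b$ has an earlier $a$. These are the words of $a(a+b)^*b$. The counting in the Dyck language has disappeared.

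**Theorem 3.5** (Soundness). *If $e\equiv f$, then $[\![e]\!]{\downarrow}=[\![f]\!]{\downarrow}$.*

*Proof.* Foldings compose, and the disjoint union of two foldings is a folding for either product. Hence closure is idempotent, preserves unions, and satisfies $(L{\downarrow}\circ L'{\downarrow}){\downarrow}=(L\circ L'){\downarrow}$. We also have

$$(U\parallel V)(W\parallel X)\preceq UW\parallel VX,\qquad U\preceq U\parallel U,\qquad a\preceq aa\quad(a\in K).$$

So the closed languages, with products $(L\circ L'){\downarrow}$, form a concurrent quantale satisfying (Copy) and (Contr). By Lemma 3.1 it satisfies (Rep). The map $e\mapsto[\![e]\!]{\downarrow}$ is a homomorphism into it. ∎

### 3.2 POCKA with replication: axiomatisation and semantics

**Definition 3.6.** A *program* is a term over $\mathsf{Act}\cup\mathcal O$, possibly containing $\dagger$. The theory $\mathsf{POCKA}^\dagger$ consists of (CKA), (Copy), (Rep), the observation algebra axioms and the interface axioms.

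For the semantics, take $\Sigma=\mathsf{Act}\cup\mathsf{State}$ and $K=\mathsf{State}$. Let $d=\sum_{\alpha\in\mathsf{State}}\alpha$, and let $\theta$ be the substitution

$$\theta(a)=d^*a\,d^*\quad(a\in\mathsf{Act}),\qquad\theta(p)=d^*\Big(\sum_{\alpha\in[\![p]\!]_{\mathsf{OA}}}\alpha\Big)d^*\quad(p\in\mathcal O).$$

The *semantics* of a program $e$ is $[\![\theta(e)]\!]{\downarrow}$.

For programs without $\dagger$, the language $[\![\theta(e)]\!]$ is the unclosed semantics of [26]. Our closure is larger than the one used there, because it also accounts for (Copy).

## 4 Completeness

We do not look for a term that denotes the closure of $f$. Instead, we find finitely many terms that describe all the pieces into which a pomset of $f$ can be cut. These terms sort pomsets into finitely many types. We then decompose an arbitrary term $e$, provably, according to type.

A *$\cdot$-split* of $V$ is a partition of its events into two pomsets $(V_1,V_2)$ such that no event of $V_2$ lies below an event of $V_1$. It is a *$\parallel$-split* if no event of $V_1$ lies below an event of $V_2$ either. The parts may be empty.

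**Definition 4.1** (Splitting system). A *splitting system* is a finite set $F$ of terms containing $1$, together with sets $R_\circ(g)\subseteq F\times F$ for each $g\in F$ and each product $\circ$, such that:

- **(S1)** If $(l,r)\in R_\circ(g)$, then $l\circ r\leqq g$.
- **(S2)** If $(V_1,V_2)$ is a $\circ$-split of some $V\in[\![g]\!]$, then $V_1\in[\![l]\!]$ and $V_2\in[\![r]\!]$ for some $(l,r)\in R_\circ(g)$.

**Lemma 4.2.** *Every term belongs to a splitting system, which can be computed from it.*

The proof is in Appendix A. Its essential case is the parallel star. A split of a pomset of $e^\dagger$ cuts each copy of $e$ in one of finitely many ways. Lemma 3.2 allows us to record only *which* cuts occur, and to forget how often.

Fix a splitting system $F$. Define the *type* of a pomset, and two products on subsets of $F$, by

$$\tau(U)=\{g\in F\mid U\in[\![g]\!]{\downarrow}\},\qquad m\circ n=\{g\in F\mid R_\circ(g)\cap(m\times n)\ne\emptyset\}.$$

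**Lemma 4.3.** $\tau(U_1\circ U_2)=\tau(U_1)\circ\tau(U_2)$.

*Proof.* Suppose $h$ folds $V\in[\![g]\!]$ onto $U_1\circ U_2$. The preimages of $U_1$ and $U_2$ form a $\circ$-split of $V$, and $h$ restricts to a folding on each. By (S2), $g\in\tau(U_1)\circ\tau(U_2)$.

Conversely, let $(l,r)\in R_\circ(g)$ with $l\in\tau(U_1)$ and $r\in\tau(U_2)$. Then $U_1\circ U_2\in[\![l\circ r]\!]{\downarrow}\subseteq[\![g]\!]{\downarrow}$, by (S1) and soundness. ∎

We say that a term $x$ is *bounded by* $m\subseteq F$ if $x\leqq g$ for all $g\in m$.

**Lemma 4.4.** *Let $e$ be any term, and let $M_e=\{\tau(U)\mid U\in[\![e]\!]\}$. There are terms $e_m$, for $m\in M_e$, such that $e\leqq\sum_m e_m$ and each $e_m$ is bounded by $m$.*

*Proof.* We use induction on $e$. For $0$ the family is empty.

*The unit and the letters.* We show that $1$ is bounded by $\tau(1)$ and that $a$ is bounded by $\tau(a)$. A routine induction gives $1\leqq g$ for nullable $g$.

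For letters, we show by induction on $g$ that $a\preceq V\in[\![g]\!]$ implies $a\leqq g$. Only products and stars need comment. There $V=V_1\circ\dots\circ V_k$, with factors from the immediate subterms of $g$. Each factor is empty or folds onto $a$, and at least one is nonempty. By induction, $a\circ\dots\circ a\leqq g$, with one $a$ for each nonempty factor. If $\circ$ is $\parallel$, we conclude by (Copy). If $\circ$ is $\cdot$ and several factors are nonempty, then $a\in K$, and we conclude by (Contr).

*Sums and products.* For $e=e'+e''$, add the components of equal type. For $e=e'\circ e''$, put

$$e_m=\sum_{m'\circ m''=m}e'_{m'}\circ e''_{m''}.$$

The index set is $M_e$ by Lemma 4.3, and $e_m$ is bounded by $m$ by (S1).

*Stars.* Let $e$ be the iteration of $e'$ with respect to $\circ$. We work in the Kleene algebra of terms modulo $\equiv$ whose product is $\circ$. Regard $\Gamma=M_{e'}$ as an alphabet, and give each letter $n$ the value $e'_n$.

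By Lemma 4.3, the types form a finite monoid under $\circ$, and $M_e$ is the submonoid generated by $\Gamma$. For $m\in M_e$, the words over $\Gamma$ with product $m$ form a regular language $L_m$. Let $e_m$ be the value of a regular expression for $L_m$. These languages cover $\Gamma^*$, so Lemma 2.1 gives $e\leqq\sum_m e_m$.

Now consider the automaton with state set $F$ and final states $\tau(1)$ that has a transition $g\xrightarrow{n}r$ whenever $(l,r)\in R_\circ(g)$ for some $l\in n$. By induction on word length, a word is accepted from $g$ exactly when its product contains $g$. So for $g\in m$, all of $L_m$ is accepted from $g$.

The family $y_g=g$ is a solution of this automaton. Indeed, $1\leqq g$ for final $g$, and $e'_n\circ r\leqq l\circ r\leqq g$ for every transition. By Lemma 2.1, $e_m\leqq g$ for all $g\in m$. ∎

**Theorem 4.5** (Completeness). *For all terms $e$ and $f$, we have $e\equiv f$ if and only if $[\![e]\!]{\downarrow}=[\![f]\!]{\downarrow}$.*

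*Proof.* One direction is Theorem 3.5. For the other, suppose $[\![e]\!]\subseteq[\![f]\!]{\downarrow}$, and choose a splitting system containing $f$. Every $m\in M_e$ contains $f$, so Lemma 4.4 gives $e\leqq\sum_m e_m\leqq f$. The reverse inequality is symmetric. ∎

By Lemma 3.1, the case $K=\emptyset$ also shows that Table 1 proves exactly the equations valid in all concurrent quantales that satisfy $x\le x\parallel x$.

**Corollary 4.6.** *Two programs are equal in $\mathsf{POCKA}^\dagger$ if and only if they have the same semantics.*

*Proof.* The axioms (CKA), (Copy) and (Rep) are sound as in Theorem 3.5. The axiom $p\wedge q\le pq$ is sound because $\alpha\preceq\alpha\alpha$. The remaining axioms hold already for the unclosed languages $[\![\theta(-)]\!]$.

Conversely, if $e$ and $f$ have the same semantics, then $\theta(e)\equiv\theta(f)$ by Theorem 4.5. Replace each letter $\alpha$ by $\pi_\alpha$ in this derivation. Since $\pi_\alpha=\pi_\alpha\wedge\pi_\alpha\le\pi_\alpha\pi_\alpha$, the result is a derivation in $\mathsf{POCKA}^\dagger$.

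That theory proves $p=\sum_{\alpha\in[\![p]\!]_{\mathsf{OA}}}\pi_\alpha$. So for each letter $c$, the term $\theta(c)$ has become equal to $\top^*c\top^*$. This equals $c$ by the interface and induction axioms. ∎

We turn to decidability. Let $e^\flat$ be obtained from $e$ by recursively replacing every subterm $g^*$ or $g^\dagger$ by $1+g^\flat$. The next lemma says that iteration inside a replicated thread is redundant.

**Lemma 4.7** (Flattening). $e^\dagger\equiv(e^\flat)^\dagger$.

*Proof.* Clearly $e^\flat\leqq e$. For the converse, we claim that the events of any $V\in[\![e]\!]$ are covered by a nonempty family of sets, each of which induces a pomset in $[\![e^\flat]\!]$.

The claim follows by induction on $e$. For a binary product, take all unions of one set from each factor's family. For a star, take the empty set together with the sets of all the factors. The other cases are immediate.

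The parallel composition of the induced pomsets folds onto $V$. So $e\leqq(e^\flat)^\dagger$ by Theorem 4.5, and hence $e^\dagger\leqq(e^\flat)^\dagger$. ∎

**Theorem 4.8** (Decidability). *The relation $\equiv$ is decidable in doubly exponential space. Consequently, equality in $\mathsf{POCKA}^\dagger$ is decidable.*

The proof is in Appendix A.

## 5 Sequential Consistency

We now run programs on a sequentially consistent memory [20], working directly with interleavings. When we apply $\leqq$ or $[\![-]\!]{\downarrow}$ to programs in this section and the next, their finitely many letters are treated as uninterpreted, and $K=\emptyset$.

### 5.1 Contextual refinement: semantics and axiomatisation

A *memory* is a total function from $\mathrm{Var}$ to $\mathrm{Val}$. Each letter $c\in\mathsf{Act}\cup\mathcal O$ determines a partial function $\hat c$ on memories. An assignment performs its update, and an observation $p$ is the identity on the memories in $[\![p]\!]_{\mathsf{OA}}$. All these functions are idempotent:

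$$\hat c(s)=t\quad\text{implies}\quad\hat c(t)=t.\tag{1}$$

A *step* is a pair $\langle s,t\rangle$ of memories. An *extended term* is a program that may also use steps as letters. Steps express arbitrary atomic operations, such as test-and-set.

An extended term $e$ denotes a set $\mathcal I(e)$ of words of steps. A step denotes itself, and $\mathcal I(c)=\{\langle s,t\rangle\mid\hat c(s)=t\}$. The operator $\parallel$ is shuffle, $\dagger$ is iterated shuffle, and the other operators are the regular ones.

A word $\langle s_0,s_1\rangle\langle s_1,s_2\rangle\cdots\langle s_{k-1},s_k\rangle$ *leads from $s_0$ to $s_k$*. The empty word leads from every memory to itself.

**Definition 5.1.** Let $\mathsf{run}(e)$ be the set of pairs $(s,t)$ such that some word of $\mathcal I(e)$ leads from $s$ to $t$. We say that $e$ *refines* $f$, written $e\lesssim f$, if $\mathsf{run}(C[e])\subseteq\mathsf{run}(C[f])$ for every extended term $C[-]$ with a hole. We write $e\simeq f$ for mutual refinement.

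This is the contextual order for partial correctness studied by Brookes [2], whose contexts likewise contain atomic blocks.

Call $\langle s_1,t_1\rangle\cdots\langle s_k,t_k\rangle$, where $k\ge1$, a *trace* of a word $u$ if $u=u_1\cdots u_k$ with each $u_i$ leading from $s_i$ to $t_i$. Let $\mathsf{Tr}(L)$ be the set of traces of words of $L$, and put $\mathsf{Tr}(e)=\mathsf{Tr}(\mathcal I(e))$. The next lemma is Brookes's full abstraction theorem in our setting. We include a proof in Appendix B.

**Lemma 5.2.** *The sets $\mathsf{Tr}(L)$ form a concurrent quantale $\mathbb B$ under inclusion, and $\mathsf{Tr}$ is a homomorphism from languages of steps onto $\mathbb B$. Moreover, $e\lesssim f$ if and only if $\mathsf{Tr}(e)\subseteq\mathsf{Tr}(f)$.*

To axiomatise refinement, we allow two auxiliary operators in derivations: a meet $\sqcap$, and a residual $\multimap$ of parallel composition. Let $\equiv_{\mathsf{SC}}$ and $\leqq_{\mathsf{SC}}$ be generated by Table 2. For fixed $\mathrm{Var}$ and $\mathrm{Val}$, and with observations taken modulo their finite algebra, this is a finite set of Horn axioms.

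| Name | Axiom |
|---|---|
| (CKA) | the CKA axioms, including those for $\dagger$ |
| (Rep′) | $x\le x\parallel x$ and $y\le y\parallel y$ imply ${!x}\cdot{!y}\le{!(xy)}$ |
| (Meet) | $x\le y\sqcap z$ iff $x\le y$ and $x\le z$ |
| (Res) | $y\le x\multimap z$ iff $x\parallel y\le z$ |
| (Exp) | $\sigma x\parallel\rho y=\sigma(x\parallel\rho y)+\rho(\sigma x\parallel y)$, for steps $\sigma,\rho$ |
| (Letter) | $c=\sum_{\hat c(s)=t}\langle s,t\rangle$, for $c\in\mathsf{Act}\cup\mathcal O$ |
| (Stutter) | $1=\sum_s\langle s,s\rangle$ |
| (Mumble) | $\langle s,u\rangle\le\langle s,t\rangle\langle t,u\rangle$ |

*Table 2. Axioms for sequential consistency.*

**Lemma 5.3.**

1. *For extended terms, $e\leqq_{\mathsf{SC}}f$ implies $e\lesssim f$.*
2. *For programs, $e\leqq f$ implies $e\leqq_{\mathsf{SC}}f$.*
3. *For programs, if every word in $[\![e]\!]{\downarrow}$ lies in $[\![f]\!]{\downarrow}$, then $e\lesssim f$.*

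*Proof.* For item 1, we check the axioms in $\mathbb B$. As a concurrent quantale, it has meets and residuals and satisfies (CKA) and (Rep′). The axioms (Exp) and (Letter) hold for languages of steps, and hence in their image $\mathbb B$. The last two axioms follow from the definition of traces.

For item 2, it suffices to derive (Copy) for every program, since (Rep) then follows from (Rep′). If $\hat c(s)=t$, then (1) gives $\langle s,t\rangle\le\langle s,t\rangle\langle t,t\rangle\le cc$. Hence $c\le cc\le c\parallel c$. The property $x\le x\parallel x$ holds for $0$ and for every $x\ge1$, which covers both stars. It is preserved by $+$ and $\parallel$, and by $\cdot$ thanks to the exchange law.

For item 3, note that $\mathcal I(e)$ is the union of the sets $\mathcal I(w)$, where $w$ ranges over the linearisations of pomsets in $[\![e]\!]$. Each such $w$ lies in $[\![f]\!]{\downarrow}$. Thus $w\leqq f$ by Theorem 4.5, and $\mathsf{Tr}(w)\subseteq\mathsf{Tr}(f)$ by the first two items. ∎

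The observation algebra and interface axioms follow directly from the last three rows of Table 2. So all of $\mathsf{POCKA}^\dagger$ is sound for contextual refinement.

### 5.2 Eliminating replication

Let $e$ be a program with $n$ occurrences of letters. Obtain $\tilde e$ from $e^\flat$ by replacing each letter $c$ by $cc^*$, and define

$$\mathsf{elim}(e)=\underbrace{(1+\tilde e)\parallel\dots\parallel(1+\tilde e)}_{n\text{ factors}},$$

which is $1$ if $n=0$. This program contains no parallel star.

**Theorem 5.4** (Elimination). *We have $\mathsf{elim}(e)\leqq e^\dagger$ and $e^\dagger\simeq\mathsf{elim}(e)$. Hence every program of size $N$ is contextually equivalent to a program of size $O(N^2)$ without parallel star, computable in polynomial time.*

*Proof.* By Lemmas 4.7 and 5.3, we may assume that $e$ contains no stars of either kind.

An induction on $e$ shows $\tilde e\leqq{!e}$. It uses Lemma 3.2(3) for letters, monotonicity of $!$ for sums, and Lemma 3.2(2) for products. Therefore $\mathsf{elim}(e)\leqq e^\dagger$. By Lemma 5.3, it remains to show that every word $w\in[\![e^\dagger]\!]{\downarrow}$ lies in $[\![\mathsf{elim}(e)]\!]{\downarrow}$.

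Define the *matches* of a term in $w$, and the positions they occupy, recursively.

- The term $0$ has no match, and $1$ has one match, which occupies no position.
- A match of an occurrence of a letter $c$ is a position labelled $c$. A match of its replacement $cc^*$ is a nonempty set of such positions.
- A match of $g_1+g_2$ is a match of one summand.
- A match of $g_1\parallel g_2$ is any pair of matches of $g_1$ and $g_2$. They may overlap.
- A match of $g_1g_2$ is a pair of matches in which every position of the first is strictly to the left of every position of the second.

By the definition of folding, the positions of $w$ are covered by finitely many matches of $e$. We must cover them by at most $n$ matches of $\tilde e$. Note that every match of a subterm $g$ is also a match of $\tilde g$.

*Claim.* Let $\ell$ be an occurrence of a letter in a subterm $g$ of $e$. Let $\mathcal M$ be a nonempty finite set of matches of $g$, all of which use $\ell$. Then some match of $\tilde g$ occupies every position that a member of $\mathcal M$ gives to $\ell$, and occupies only positions occupied by members of $\mathcal M$.

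We prove the claim by induction on $g$.

- If $g$ is $\ell$ itself, take the set of all positions in $\mathcal M$.
- If $g=g_1+g_2$, all members use the summand containing $\ell$, and the induction hypothesis applies.
- If $g=g_1\parallel g_2$, say with $\ell$ in $g_1$, apply the induction hypothesis to the $g_1$-parts. Add the $g_2$-part of any member.
- If $g=g_1g_2$ with $\ell$ in $g_1$, apply the induction hypothesis to the $g_1$-parts. Choose a member whose $g_1$-part reaches furthest to the right. Its $g_2$-part lies to the right of *all* the $g_1$-parts, and hence to the right of the new match of $\tilde g_1$. Add this $g_2$-part.
- If $g=g_1g_2$ with $\ell$ in $g_2$, argue symmetrically with a member whose $g_2$-part reaches furthest to the left.

This proves the claim. For each occurrence $\ell$ used in the cover of $w$, apply it to all matches of the cover that use $\ell$. This gives at most $n$ matches of $\tilde e$. Every position of $w$ was given to some occurrence by some match, so the new matches cover $w$.

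For the last statement, replace each outermost subterm $g^\dagger$ by $\mathsf{elim}(g)$. These subterms are disjoint, and $|\mathsf{elim}(g)|=O(|g|^2)$. ∎

**Remark 5.5.** Private state does not obstruct elimination. Let $L$ be *any* set of words over finitely many program letters, for instance the shared-memory accesses of a thread with its own registers and stack. Consider the words of $L$ with one marked position, ordered by subword embeddings that preserve the mark. By Higman's lemma [11], finitely many of them are minimal. Let $e$ be the sum of their underlying words.

Every word of $L$ is covered by matches of $e$, and so refines $e^\dagger$. Hence the iterated shuffle of $L$ has the same traces as $e^\dagger$, and thus as $\mathsf{elim}(e)$. For arbitrary $L$, this argument gives neither an algorithm nor a size bound.

### 5.3 Completeness for contextual refinement

Call an extended term *admissible* if no step occurs under a parallel star. Thus replicated threads use assignments and observations, while the other threads may use any atomic operation. Every program is admissible.

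**Lemma 5.6.** *Let $g$ and $h$ be regular expressions over steps.*

1. *If $g\lesssim h$, then $g\leqq_{\mathsf{SC}}h$.*
2. *There is a regular expression $k$ over steps with $g\parallel h\equiv_{\mathsf{SC}}k$.*

The proof is in Appendix B. The second item is the only place where we use the auxiliary operators.

**Theorem 5.7.** *For admissible $e$ and $f$, we have $e\leqq_{\mathsf{SC}}f$ if and only if $e\lesssim f$.*

*Proof.* Soundness is Lemma 5.3(1). By (Letter) and Lemma 5.6(2), every extended term without $\dagger$ is provably equal to a regular expression over steps. By Lemma 5.6(1), the theorem holds for such terms.

It remains to show, by induction, that every admissible term is provably equal to one without $\dagger$. The only nontrivial case is $g^\dagger$, where $g$ is a program. By induction, $g\equiv_{\mathsf{SC}}g'$ for some $g'$ without $\dagger$. Put $z=\mathsf{elim}(g)$.

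Since $z\simeq g^\dagger$, we have $1+g'\parallel z\lesssim z$. Neither side contains $\dagger$, so this refinement is derivable. The induction axiom then gives $g^\dagger\leqq_{\mathsf{SC}}z$. The converse follows from Theorem 5.4 and Lemma 5.3(2). ∎

## 6 Litmus Tests

A litmus test is a program that describes a forbidden execution. It *passes* if it has no run.

A passing test need not equal $0$, because another thread could interfere and make the execution possible [26]. The appropriate algebraic statement is that every execution of the test *requires* interference. Let $A$ be the sum of all steps, and put

$$\mathsf{Int}=\sum_{t\ne s'}A^*\cdot\langle s,t\rangle\cdot\langle s',t'\rangle\cdot A^*,$$

where the sum ranges over all memories $s,t,s',t'$ with $t\neq s'$.

**Corollary 6.1.** *An admissible term $e$ has $\mathsf{run}(e)=\emptyset$ if and only if $e\leqq_{\mathsf{SC}}\mathsf{Int}$.*

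*Proof.* The set $\mathcal I(\mathsf{Int})$ consists of the words that do not lead from any memory to any memory. So $\mathsf{run}(e)=\emptyset$ implies $\mathcal I(e)\subseteq\mathcal I(\mathsf{Int})$, and hence $e\lesssim\mathsf{Int}$. Conversely, $e\lesssim\mathsf{Int}$ implies $\mathsf{run}(e)\subseteq\mathsf{run}(\mathsf{Int})=\emptyset$. Now apply Theorem 5.7. ∎

On total memories, the pseudocomplement is ordinary negation. So a partial correctness assertion $\{p\}\,e\,\{q\}$ is valid exactly when $p\cdot e\cdot\overline q\leqq_{\mathsf{SC}}\mathsf{Int}$.

**Example 6.2.** By Example 3.4 and Lemma 5.3(3), we have ${!(ab)}\simeq a(a+b)^*b$ for distinct letters $a$ and $b$. So the test $\mathsf{sb}$ of the introduction is equivalent to a test with two looping threads.

Suppose that the first assignment in one of its runs is $x\leftarrow1$. Then every execution of $r_1\leftarrow x$ copies the value $1$, and there is at least one such execution. The final observation therefore fails. The case where $y\leftarrow1$ comes first is symmetric. Hence $\mathsf{sb}$ passes, and Corollary 6.1 provides a derivation of $\mathsf{sb}\leqq_{\mathsf{SC}}\mathsf{Int}$.

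In the next theorem, $\mathrm{Var}$ and $\mathrm{Val}$ are listed as part of the input. The proof is in Appendix C.

**Theorem 6.3.**

1. *Deciding whether a litmus test passes is PSPACE-complete.*
2. *Contextual refinement between programs is EXPSPACE-complete.*
3. *The relation $\equiv$ of Section 3 is EXPSPACE-hard.*

The lower bounds do not use the parallel star. Under sequential consistency, unbounded replication therefore leaves the complexity of both problems unchanged.

**Remark 6.4.** Admissibility cannot be dropped, for a reason familiar from flow expressions [1]. Take a single variable, and identify a memory with its value. The term

$$\big((\langle i,0\rangle\langle d,0\rangle)^\dagger\cdot\langle z,0\rangle\big)^*$$

acts as a counter that serves increment, decrement and zero-test requests $i$, $d$ and $z$. A controller writes a request and waits for the value $0$. Two such counters and a controller simulate a Minsky machine that empties its counters before halting. The resulting test passes exactly when the machine does not halt. So the passing tests are no longer recursively enumerable, and no finite axiomatisation derives exactly those.

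## 7 Discussion

We have given complete axiomatisations and decision procedures for POCKA programs with unbounded replication, both in a pomset model and under sequential consistency. Both rest on the idempotence of assignments and observations. Theorem 4.5 concerns CKA *with* the copycat law, and we make no completeness claim for the CKA axioms alone.

On the algebraic side, the closest results are those of Laurence and Struth [21] and Kappé et al. [16], together with POCKA itself [26]. Our splitting systems develop the splitting relations of [16], and their finiteness under replication is the new point. Decomposing a term along a finite monoid is close to Kappé's proof of the finite model property of KA [14]. Corollary 4.6 follows the reduction of [26].

Traces, stuttering and mumbling are due to Brookes [2]. Dvir et al. [5] give algebraic presentations of his model using countable joins. The use of residuals and meets to reason about iteration goes back to Pratt [25] and Kozen [17]. Our lower bound adapts Mayer and Stockmeyer's simulation of intersection by interleaving [22].

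The copycat argument, and the replacement of multisets of threads by sets, come from parameterised verification. There they give decidable reachability for a leader with anonymous contributors [6, 10], and for nested and dynamic systems [19, 24]. They also give model checking of regular properties that tolerate repeated contributor actions [7]. Subword arguments like that of Remark 5.5 appear in [6, 19].

The nearest predecessor of Theorem 5.4 is the simulation lemma of Esparza, Ganty and Majumdar [6], which replaces contributors by boundedly many simulators in order to decide safety. Theorem 5.4 gives an equivalence that holds in every context. It also covers nested replication with joins at quadratic cost, which lets us compare two unbounded programs with each other.

Three questions remain. First, the complexity of the pomset theory lies between EXPSPACE and doubly exponential space, and we have not closed this gap. Second, our semantics records only terminating executions, and liveness would need a copycat law for infinite behaviour. Third, shadowing a thread makes sense on weak memory as well. It would be valuable to know for which memory models replication can still be eliminated.

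## A Proofs towards completeness

**Proof of Lemma 4.2.** We construct a system $F$ containing $e$ by induction on $e$, writing $F_1$ and $F_2$ for the systems of the immediate subterms $e_1$ and $e_2$. We use two conventions.

- Terms that differ by associativity and the unit laws are identified. If a term receives pairs in several ways, we take their union, which preserves (S1) and (S2).
- Every $R_\circ(g)$ contains $(1,g)$ and $(g,1)$, besides the pairs listed below. These handle splits with an empty part, so we check (S2) only when both parts are nonempty.

*Constants and letters.* Take $F=\{e,1\}$. No further pairs are needed.

*Sums.* Take $F=F_1\cup F_2\cup\{e\}$, keep the existing pairs, and put $R_\circ(e)=R_\circ(e_1)\cup R_\circ(e_2)$.

*Parallel composition.* Take $F=\{g_1\parallel g_2\mid g_i\in F_i\}$. Give $g_1\parallel g_2$ the pairs $(l_1\parallel l_2,\ r_1\parallel r_2)$ with $(l_i,r_i)\in R_\circ(g_i)$. Condition (S1) follows from the exchange law for $\cdot$, and from commutativity for $\parallel$. For (S2), restrict the split to the two components.

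*Sequential composition.* Take $F=\{g_1g_2\mid g_i\in F_i\}$, which contains $F_1$ and $F_2$. The set $R_\cdot(g_1g_2)$ contains

$$(l,\ rg_2)\ \text{ for }(l,r)\in R_\cdot(g_1),\qquad(g_1l,\ r)\ \text{ for }(l,r)\in R_\cdot(g_2).$$

The set $R_\parallel(g_1g_2)$ contains $R_\parallel(g_1)$ if $g_2$ is nullable, and $R_\parallel(g_2)$ if $g_1$ is nullable. Condition (S1) is immediate, since $1\leqq g$ for nullable $g$.

For (S2) we use two facts about a sequential product of pomsets.

- The first part of a $\cdot$-split consists of some initial factors together with the first part of a $\cdot$-split of the next factor.
- If there is a $\parallel$-split with both parts nonempty, then the pomset is disconnected, so exactly one factor is nonempty.

The listed pairs cover these possibilities.

*Sequential star.* Let $e=e_1^*$. Take $F=F_1\cup\{geh\mid g,h\in F_1\}$ and keep the pairs of $F_1$. The set $R_\cdot(geh)$ contains

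- $(l,\ reh)$ for $(l,r)\in R_\cdot(g)$;
- $(gel,\ reh)$ for $(l,r)\in R_\cdot(e_1)$;
- $(gel,\ r)$ for $(l,r)\in R_\cdot(h)$.

The set $R_\parallel(geh)$ contains $R_\parallel(g)$ if $h$ is nullable, $R_\parallel(h)$ if $g$ is nullable, and $R_\parallel(e_1)$ if both are.

Condition (S1) follows from $1\leqq e$, $\ e_1\leqq e$ and $ee_1e\leqq e$. A pomset of $geh$ is a sequential product of a pomset of $g$, some pomsets of $e_1$, and a pomset of $h$. So (S2) follows from the same two facts.

*Parallel star.* Let $e=e_1^\dagger$. For $S\subseteq F_1$, let $[S]$ be the parallel composition of the terms ${!g}$ for $g\in S$, in some fixed order, with $[\emptyset]=1$. The pomsets of $[S]$ are the parallel compositions of finitely many $V_j\in[\![g_j]\!]$, where the set of all the $g_j$ is exactly $S$. Take

$$F=\{e\}\cup\{[S]\mid S\subseteq F_1\}.$$

Consider a set $P$ of triples $(g,l,r)$ with $(l,r)\in R_\circ(g)$, whose set of first components is exactly $S$. Let $P_{\mathrm L}$ and $P_{\mathrm R}$ be its sets of second and third components. For each such $P$, put $([P_{\mathrm L}],[P_{\mathrm R}])$ in $R_\circ([S])$.

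By Lemma 3.2(1), equal factors ${!g}$ may be duplicated and merged. With all indexed compositions ranging over $(g,l,r)\in P$, we obtain

$$[P_{\mathrm L}]\circ[P_{\mathrm R}]\ \equiv\ \Big(\big\Vert_P\,{!l}\Big)\circ\Big(\big\Vert_P\,{!r}\Big)\ \leqq\ \big\Vert_P\,({!l}\circ{!r})\ \leqq\ \big\Vert_P\,{!(l\circ r)}\ \leqq\ \big\Vert_P\,{!g}\ \equiv\ [S].$$

The first inequality is the exchange law or commutativity. The second is Lemma 3.2(2), and the third is (S1) for $F_1$. This proves (S1).

For (S2), a split of $\Vert_jV_j$ restricts to a split of each $V_j\in[\![g_j]\!]$. Choose a corresponding pair $(l_j,r_j)\in R_\circ(g_j)$, and let $P$ be the set of triples $(g_j,l_j,r_j)$. The two parts of the split then lie in the languages of $[P_{\mathrm L}]$ and $[P_{\mathrm R}]$.

Finally, give $e$ the pairs of $[\{e_1\}]={!e_1}$. This is correct because ${!e_1}\leqq e$, and every nonempty pomset of $e$ is a pomset of ${!e_1}$. ∎

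**Proof of Theorem 4.8.** It suffices to decide $[\![e]\!]\subseteq[\![f]\!]{\downarrow}$. By Lemma 4.7, at linear cost we may assume that no star occurs under a parallel star in $f$.

We bound the system constructed above. A term $g$ without stars has a system of at most $2^{|g|}$ terms. Hence $g^\dagger$ has one of at most $2^{2^{|g|}}+1$ terms, and the number of sets $P$ is also doubly exponential. The other constructions give at most $|F_1|+|F_2|+1$, $\ |F_1||F_2|$ or $|F_1|^2+|F_1|$ terms. By induction, $|F|\le2^{3^{|f|}}$, and the whole system is computable in doubly exponential time.

The types of $1$ and of the letters are computed by structural recursion, following the first case of Lemma 4.4.

We now generate a pomset of $[\![e]\!]$ nondeterministically, by recursion on $e$, and store only types. Lemma 4.3 computes the type of a product, and each star needs a single accumulator. So $O(|e|)$ subsets of $F$ are stored at any time. The inclusion fails exactly when this procedure can return a type that does not contain $f$. Savitch's theorem gives the stated bound. The claim about $\mathsf{POCKA}^\dagger$ follows from Corollary 4.6. ∎

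## B Proofs about sequential consistency

**Proof of Lemma 5.2.** A nonempty word is a trace of itself, and a trace of a trace of $u$ is a trace of $u$. Let $\circ$ be concatenation or shuffle. We claim that

$$\mathsf{Tr}(\mathsf{Tr}(L)\circ L')=\mathsf{Tr}(L\circ L')=\mathsf{Tr}(L\circ\mathsf{Tr}(L')).$$

We prove the first equality, the second being symmetric.

Let $y$ be a trace of $u\in L$, let $u'\in L'$, and let $z\in y\circ u'$. Replace each letter of $y$ in $z$ by the corresponding factor of $u$. This gives a word of $u\circ u'$ of which $z$ is a trace, which proves the inclusion from left to right.

Conversely, let $z$ be a trace of a word of $u\circ u'$, with $u\in L$ and $u'\in L'$. If $u$ is nonempty, then $u\in\mathsf{Tr}(L)$ and we are done. Otherwise, let $s$ be the first memory of $z$. Then $\langle s,s\rangle\in\mathsf{Tr}(L)$, and $z$ is a trace of $\langle s,s\rangle u'$.

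So having the same traces is a congruence for both products. The map $\mathsf{Tr}$ also preserves arbitrary unions. Languages under concatenation and shuffle form a concurrent quantale, and hence so does their image $\mathbb B$.

We have $(s,t)\in\mathsf{run}(e)$ exactly when $\langle s,t\rangle\in\mathsf{Tr}(e)$. As all operators of $\mathbb B$ are monotone, trace inclusion implies refinement. The converse follows from the equivalence

$$\langle s_1,t_1\rangle\cdots\langle s_k,t_k\rangle\in\mathsf{Tr}(e)\iff(s_1,t_k)\in\mathsf{run}\big(e\parallel\langle t_1,s_2\rangle\cdots\langle t_{k-1},s_k\rangle\big).$$

It holds because the $k-1$ steps of the context cut the word of $e$ into the $k$ required factors. ∎

**Proof of Lemma 5.6.** We calculate in the algebra of terms modulo $\equiv_{\mathsf{SC}}$, including terms with $\sqcap$ and $\multimap$.

*Item 1.* Take an automaton for $h$ with initial state $q_0$ and least solution $Y$, so that $h=Y_{q_0}$. *Saturate* it by adding a transition $q\xrightarrow{\langle s,t\rangle}q'$ whenever some path from $q$ to $q'$ carries a word $u$ that leads from $s$ to $t$. The nonempty words accepted by the saturated automaton are exactly those of $\mathsf{Tr}(h)$.

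For each added transition, (Stutter) and (Mumble) give $\langle s,t\rangle\le u$. Hence $\langle s,t\rangle Y_{q'}\le uY_{q'}\le Y_q$, so $Y$ is also a solution of the saturated automaton.

By (Stutter), $g$ equals $g'=(\sum_s\langle s,s\rangle)\,g$. Every word of $g'$ lies in $\mathsf{Tr}(g)\subseteq\mathsf{Tr}(h)$. Lemma 2.1 now gives $g=g'\le Y_{q_0}=h$.

*Item 2.* Take automata $\mathcal A$ and $\mathcal B$ for $g$ and $h$, with least solutions $X$ and $Y$. Their shuffle product has states $(p,q)$, moves in one component at a time, and accepts when both components do. Let $Z$ be its least solution. By Lemma 2.1, it suffices to prove $X_p\parallel Y_q=Z_{pq}$.

The exchange law gives $\sigma(X_{p'}\parallel Y_q)\le\sigma X_{p'}\parallel Y_q$, and similarly in the second component. So the family $X_p\parallel Y_q$ is a solution of the product, and $Z_{pq}\le X_p\parallel Y_q$.

For the converse, let $X'_p$ be the meet of the terms $Y_q\multimap Z_{pq}$ over all $q$. It is the greatest element such that

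$$X'_p\parallel Y_q\le Z_{pq}\quad\text{for all }q.\tag{2}$$

It suffices to show that $X'$ is a solution of $\mathcal A$, since then $X_p\le X'_p$.

If $p$ is final, then $(Z_{pq})_q$ is a solution of $\mathcal B$. So $Y_q\le Z_{pq}$ for all $q$, which means $1\le X'_p$.

Now take a transition $p\xrightarrow{\sigma}p'$, and put $x=\sigma X'_{p'}$. We need $x\le X'_p$, that is, $x\parallel Y_q\le Z_{pq}$ for all $q$. Define

$$Y'_q=Y_q\sqcap(x\multimap Z_{pq}).$$

It suffices to show that $Y'$ is a solution of $\mathcal B$, since then $Y_q\le Y'_q\le x\multimap Z_{pq}$.

- Suppose $q$ is final. Then $1\le Y_q$, so $X'_{p'}\le Z_{p'q}$ by (2). Hence $x\le\sigma Z_{p'q}\le Z_{pq}$, and so $1\le Y'_q$.
- Suppose $q\xrightarrow{\rho}q'$. Then $\rho Y'_{q'}\le\rho Y_{q'}\le Y_q$. Using this together with (Exp), (2) and the definition of $Y'_{q'}$, we get
$$x\parallel\rho Y'_{q'}=\sigma(X'_{p'}\parallel\rho Y'_{q'})+\rho(x\parallel Y'_{q'})\le\sigma Z_{p'q}+\rho Z_{pq'}\le Z_{pq}.$$
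Therefore $\rho Y'_{q'}\le Y'_q$. ∎

## C Proofs about complexity

**Proof of Theorem 6.3.**

*Upper bounds.* By Theorem 5.4, we may assume that the programs contain no parallel star. The usual automata constructions, with a product for $\parallel$, give an automaton for $\mathcal I(e)$ whose states have polynomial-size descriptions and whose transitions can be checked in polynomial time. Memories also have polynomial size. A run can therefore be guessed step by step in polynomial space, and Savitch's theorem gives the upper bound in item 1.

For item 2, build the two automata explicitly and saturate them as in Appendix B. This takes exponential time. By Lemma 5.2, refinement is inclusion between their sets of nonempty words. This is decidable in space polynomial in the size of the automata.

*Lower bound for litmus tests.* A sequential loop can simulate a linear bounded automaton, using one variable per tape cell, one for the head position and one for the control state. This gives PSPACE-hardness.

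*Lower bound for refinement and for $\equiv$.* We use Fürer's theorem [8]: it is EXPSPACE-hard to decide whether a regular expression $g$ with intersection denotes all words over its alphabet $\Gamma$. We may assume that $g$ accepts the empty word, since this is easily checked. Let $\mathrm{Val}=\Gamma\uplus\{0\}$.

Let $X$ be a set of variables with more elements than $g$ has intersections. We define a program $g^X$ of polynomial size. For $c\in\Gamma$, put

$$c^X=\big\Vert_{x\in X}\ (x=0)\,(x\leftarrow c)\,(x=0)\,(x\leftarrow c).$$

The translation commutes with $0$, $1$, $+$, $\cdot$ and $*$. For an intersection, put

$$(g_1\cap g_2)^X=g_1^{X_1}\parallel g_2^{X_2},$$

where $X=X_1\uplus X_2$ and each $X_i$ has more elements than $g_i$ has intersections.

Take $\mathrm{Var}=X$ and $E=(\sum_{c\in\Gamma}c^X)^*$. We show that the following are equivalent:

(a) $g$ denotes $\Gamma^*$;  (b) $E\leqq g^X$;  (c) $E\lesssim g^X$.

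*From (a) to (b).* By induction on $g$, every word $w$ of $g$ satisfies $w^X\leqq g^X$. For an intersection, the exchange law gives $w^X\leqq w^{X_1}\parallel w^{X_2}$, and the other cases are immediate. Every pomset of $E$ has the form $w^X$. So (b) follows from Theorem 4.5.

*From (b) to (c).* This is Lemma 5.3.

*From (c) to (a).* Call a word over program letters an *interleaving* of $g^X$ if it linearises a pomset of $[\![g^X]\!]$. In any interleaving, the letters that mention a fixed $x\in X$ alternate between the test $x=0$ and an assignment of a nonzero value. The number of these assignments is even.

Say that an interleaving *spells* $w=c_1\cdots c_k$ if its sequence of assignments consists of $2k$ consecutive rounds, where round $j$ assigns $c_{\lceil j/2\rceil}$ exactly once to each variable of $X$. We claim that if an interleaving of $g^X$ spells $w$, then $w$ is a word of $g$. The proof is by induction on $g$.

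- The cases of $0$, $1$, letters and sums are immediate.
- For an intersection, the restrictions of the interleaving to $X_1$ and to $X_2$ both spell $w$.
- For a product or a star, consider a boundary between two factors of the interleaving. Before it, each variable has been assigned an even number of times. By the round structure, these numbers differ by at most one, so they are equal. The boundary thus falls after an even number of complete rounds. Hence the factors spell consecutive factors of $w$, and the induction hypothesis applies to each.

Finally, let $w=c_1\cdots c_k$ be nonempty, and write $\mathbf c$ for the memory with constant value $c$. The trace

$$\langle\mathbf 0,\mathbf c_1\rangle\langle\mathbf 0,\mathbf c_1\rangle\cdots\langle\mathbf 0,\mathbf c_k\rangle\langle\mathbf 0,\mathbf c_k\rangle$$

belongs to $\mathsf{Tr}(E)$, and hence to $\mathsf{Tr}(g^X)$ by (c). So some interleaving of $g^X$ has $2k$ consecutive factors, the $j$-th of which can be executed from $\mathbf 0$ to $\mathbf c_{\lceil j/2\rceil}$.

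Each factor assigns every variable at least once. It cannot assign a variable twice, because the test between the two assignments would fail. The interleaving therefore spells $w$, and $w$ is a word of $g$. This proves (a), and with it the lower bounds in items 2 and 3. ∎
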